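\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\def\PC{\mathcal{P}}
\def\FC{\mathcal{F}}
\def\RC{\mathcal{R}}
\def\EC{\mathcal{E}}
\def\ZC{\mathcal{Z}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\1{\mathbf{1}}
\def\z{\mathbf{z}}
\def\dist{\mathsf{d}}
\def\ep{\varepsilon}
\def\de{\delta}
\def\ka{\kappa}
\def\Ga{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the first order mean field games with common noise and the logarithmic threshold for closed-loop equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study approximate closed-loop Nash equilibria of $N$-player games with a common noise and with individual noises of vanishing intensity $\si_N$, without any monotonicity assumption. We show that the limit is governed by the number $\ka=\lim \si_N^2\log N$. Let $T$ be the horizon and $D$ the diameter of the control set. If $\ka\ge TD^2/2$, all limit points are weak equilibria of the first order mean field game. For every smaller $\ka$ this fails, already in a monotone linear-quadratic game. For each $\ka\in[0,\infty]$ we determine which outcomes adapted to the common noise are limits of approximate equilibria. They are described by a zero-sum game in which a deviating agent has a budget $\ka$ for staying undetected. The resulting family of equilibrium notions leads from the folk theorem at $\ka=0$ to the mean field game.
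\end{abstract}

\section{Introduction}

We write $\PC_1(\R^d)$ for the set of probability measures on $\R^d$ with a finite first moment and $\dist$ for the Kantorovich ($1$-Wasserstein) distance on it. The empirical measure of $p=(p^1,\dots,p^N)$ is $[p]=N^{-1}\sum_j\de_{p^j}$. Expectations are denoted by $\E$.

Consider $N\ge2$ agents with the positions
\begin{equation}
\label{eqSDE}
dX^i_t=u^i_t\,dt+\si_N\,dB^i_t+\si_{com}\,dW_t,\qquad X^i_0=x(\theta^i),\qquad t\in[0,T].
\end{equation}
The individual noises $B^1,\dots,B^N$ and the common noise $W$ are independent standard Brownian motions of dimensions $d$ and $d_0$. Here $\si_N>0$ is a number and $\si_{com}$ is an arbitrary $d\times d_0$ matrix. The types $\theta^i$ are independent of each other and of the noises, with a common law $\pi$ on a standard Borel space $\Theta$. The function $x$ is bounded and Borel, and $\mu_0$ denotes the law of $x(\theta^i)$. The controls take values in a compact convex set $U\subset\R^d$ of diameter $D>0$. Agent $i$ minimizes
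\begin{equation}
\label{eqcost}
J^i=\E\left[\int_0^T\big(\ell(u^i_t)+F(X^i_t,\mu^i_t)\big)\,dt+G(X^i_T,\mu^i_T)\right],
\end{equation}
where $\mu^i_t$ is the empirical measure of the other $N-1$ positions. Our only assumptions on the costs are that $\ell$ is convex and Lipschitz on $U$, and that $F,G$ are Lipschitz on $\R^d\times\PC_1(\R^d)$.

The strategies are closed-loop. Thus $u^i$ is a $U$-valued progressively measurable function of all the types, all the positions and $W$. By Girsanov's theorem, a profile $u=(u^1,\dots,u^N)$ defines a unique law of these variables, under which $B^1,\dots,B^N,W$ are Brownian motions for the canonical filtration $(\FC_t)$. The \emph{regrets} of a profile are
\[
\ep^i(u)=J^i(u)-\inf_vJ^i(v,u^{-i}),\qquad \ep_{max}=\max_i\ep^i,\qquad \ep_{av}=\frac1N\sum_i\ep^i .
\]
We speak of \emph{approximate equilibria} if $\ep_{max}\to0$ as $N\to\infty$.

\begin{remark}
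1) The matrix $\si_{com}$ may vanish or have a kernel. Components of $W$ that do not enter \eqref{eqSDE} serve as a public randomization device. 2) The types allow agents with the same initial position to behave differently. 3) Including agent $i$ in $\mu^i_t$ would change the costs by $O(1/N)$ and would affect none of our results.
\end{remark}

Kolokoltsov and Troeva \cite{KT} single out two questions on the link between such games and mean field games (MFG): whether the equilibria of the $N$-player games converge to solutions of the MFG, and whether solutions of the MFG produce approximate equilibria. For a fixed individual noise the two questions have been answered together: the limits of approximate equilibria are the weak MFG equilibria \cite{La20,LF,Dj}. The individual noise is essential there, because it hides a deviating agent from the others. Without it a deviation is seen at once and can be punished. Yet many models, among them all first order MFGs, have no individual noise. We therefore let $\si_N\to0$ and ask:

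Q1) How much individual noise is needed for the MFG to be the correct limit?

Q2) What is the limit when there is less noise than that?

Q3) Do monotonicity and a smooth solution of the master equation reduce the amount needed?

The following heuristic explains our answers. An agent who is told to use $u_t$ and uses $v_t$ produces a path with a log-likelihood ratio of about $\si_N^{-2}\int\frac12|v_t-u_t|^2dt$. Among $N$ obedient agents, ratios up to $\log N$ occur by accident. So the number
\begin{equation}
\label{eqkappa}
\ka=\lim_{N\to\infty}\si_N^2\log N\in[0,\infty]
\end{equation}
acts as a budget: the agent is unnoticed while $\int\frac12|v_t-u_t|^2dt<\ka$. However, the prescription $u_t$ is not fixed in advance. Once the agent has left his assigned path, it can be chosen so as to make him spend the budget as unprofitably as possible. Once the budget is spent, the whole population can turn against him. We now make this precise.

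It is convenient to move with the common noise. Put $Y^i=X^i-\si_{com}W$ and
\[
f(z,m,w)=F(z+\si_{com}w,m^w)-F(\si_{com}w,\de_{\si_{com}w}),
\]
where $m^w$ is the translate of $m$ by $\si_{com}w$. Define $g$ from $G$ in the same way. The subtracted terms change all $J^i$ by a constant that does not depend on the strategies, and we drop this constant from now on. The functions $f,g$ are Lipschitz, and bounded by $C(|z|+\int|y|\,m(dy))$ uniformly in $w$.

An \emph{outcome} $\z$ consists of a filtered probability space carrying the Brownian motion $W$, a probability space of labels $\iota$, and a measurable family of paths
\[
z_t(\iota)=z_0(\iota)+\int_0^ta_s(\iota)\,ds .
\]
Here $z_0(\iota)$ is known at time $0$, $|z_0|\le\sup|x|$, and $a(\iota)$ is progressive and $U$-valued. We denote by $m_t$ the random distribution of $z_t(\iota)$ over the labels. The cost of label $\iota$ from time $t$ on is
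\[
\Ga_t(\iota)=\int_t^T\big(\ell(a_s(\iota))+f(z_s(\iota),m_s,W_s)\big)\,ds+g(z_T(\iota),m_T,W_T).
\]
Only two kinds of outcomes will appear.

(a) In a \emph{limiting outcome} the labels are the types $\theta\sim\pi$, $z_0=x(\theta)$, the filtration is generated by $W$, and $a_t=a_t(\theta,W)$ is a Borel non-anticipating function.

(b) The \emph{play} $\z^N$ of a profile $u$ lives on the probability space of the game. Its labels $1,\dots,N$ have equal weights, and its paths and flow are
\[
Z^i_t=x(\theta^i)+\int_0^tu^i_s\,ds,\qquad m^N_t=[Z_t].
\]
A sequence of profiles \emph{realizes} a limiting outcome $\z$ if
\[
\frac1N\sum_i\E\sup_{t\le T}|Y^i_t-z_t(\theta^i)|\to0 .
\]
Since $\si_N\to0$, one may replace $Y^i$ by $Z^i$ in this condition.

For a progressive $U$-valued control $v$, let $\Ga^v(\iota)$ be the total cost of the path $z_0(\iota)+\int v$ against the unchanged flow $m$. The \emph{exploitability} of an outcome is
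\[
\EC(\z)=\int\Big(\E\,\Ga_0(\iota)-\inf_v\E\,\Ga^v(\iota)\Big)\,d\iota .
\]
A limiting outcome with $\EC(\z)=0$ is an equilibrium of the first order MFG with common noise.

We define the game with a budget through a time discretization. Let $\de=T/n$ and $t_k=k\de$, and let $U_n$ be a finite subset of $U$ with a point within distance $\de$ of every point of $U$. We abbreviate $m_{t_k},W_{t_k},\FC_{t_k}$ to $m_k,W_k,\FC_k$, and similarly for other processes. Let $\RC(m)$ be the set of laws of $\zeta+\de\beta$, where $\zeta$ has law $m$ and $\beta$ is any $U$-valued random variable. These are the distributions that the population can reach in one step. The cost of an agent whom the population is punishing is given by $\Pi_n=g$ and
\begin{equation}
\label{eqPi}
\Pi_k(z,m,w)=\de f(z,m,w)+\E\sup_{m'\in\RC(m)}\min_{v\in U_n}\big\{\de\ell(v)+\Pi_{k+1}(z+\de v,m',w+W_\de)\big\}.
\end{equation}
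Given an outcome, the cost $V_k(z,r)$ of a deviating agent with the remaining budget $r$ is
\begin{equation}
\label{eqV}
V_k(z,r)=\begin{cases}\Pi_k(z,m_k,W_k),& r\le0\text{ or }k=n,\\[2pt]
\de f(z,m_k,W_k)+\max\limits_{u\in U_n}\E\big[\Xi_k(z,r,u)\,|\,\FC_k\big],&\text{otherwise},\end{cases}
\end{equation}
where
\begin{equation}
\label{eqXi}
\Xi_k(z,r,u)=\min_{v\in U_n}\Big\{\de\ell(v)+V_{k+1}\big(z+\de v,\,r-\tfrac\de2|v-u|^2\big)\Big\}.
\end{equation}
So an adversary prescribes $u$, the agent answers with $v$, and the population keeps to the flow $m$ until the budget is exhausted. The gain available from starting a deviation with the budget $r$ is
\begin{equation}
\label{eqR}
R^n_r(\z)=\int\sup_\tau\E\big[\Ga_{t_\tau}(\iota)-V_\tau(z_{t_\tau}(\iota),r)\big]\,d\iota ,
\end{equation}
where $\tau$ runs over the $(\FC_k)$-stopping times with values in $\{0,\dots,n\}$. The choice $\tau=n$ shows that $R^n_r\ge0$. Finally, put
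\[
\ka_c=TD^2/2 .
\]
A budget $r\ge\ka_c$ cannot be exhausted before time $T$, so all such budgets give the same $R^n_r$. We denote this common value also by $R^n_\infty$.

Section \ref{seclit} reviews earlier work, and Section \ref{secres} states the results and outlines the proofs. Sections \ref{secaux} and \ref{sechide} treat the auxiliary games and the detection of one agent among $N$. Sections \ref{seclower} and \ref{secupper} give matching lower and upper bounds for the regret. The three theorems of Section \ref{secres} are then deduced in the last three sections.

\section{Brief literature review}
\label{seclit}

Mean field games go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. Weak equilibria with a common noise were introduced in \cite{CDL}, and first order systems with a common noise are studied in \cite{CS}. The passage from a smooth solution of the master equation to approximate equilibria is the subject of \cite{KT}.

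For open-loop and distributed strategies the agents cannot react to a deviation, and the limit theory needs no individual noise \cite{La16,FS}. For closed-loop strategies, convergence was first proved in \cite{CDLL}, by means of the master equation and under monotonicity; see \cite{AL} for recent sharp rates and \cite{CD} for the selection problem. A joint limit of many players and vanishing noise is treated in \cite{CJR}, for the solution of the Nash system and under semi-monotonicity conditions.

The work closest to ours is that of Lacker \cite{La20}, extended to a common noise by Lacker and Le Flem \cite{LF} and by Djete \cite{Dj}. These papers need no monotonicity, but they need a fixed nondegenerate individual noise. We take from \cite{La20} the idea of averaging the Girsanov densities of the $N$ possible deviators. The truncation of these densities that gives the exact constant is the one used in the detection of sparse signals, see \cite{In}.

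At the other extreme are the folk theorems for differential games with finitely many players \cite{Ko,BCR}. Cardaliaguet and Rainer \cite{CR} showed that threats can survive the limit $N\to\infty$ in ergodic games. In economics, the principle that noise makes individual players negligible goes back to \cite{Gr}, and it is quantified in \cite{FLP,AS}. A comparison of the precision of monitoring with $\log N$ appears, for repeated games, in \cite{SW}. The tracking argument of Section \ref{seclower} is the extremal shift of Krasovskii and Subbotin \cite{KS}.

To our knowledge, the threshold $\ka_c$, the game \eqref{eqV} and the description of the limits for intermediate $\ka$ are new.

\section{Our strategy and results}
\label{secres}

The main theorem answers Q2. It computes the least regret at which a given outcome can be sustained.

\begin{theorem}
\label{th1}
Let $\si_N\to0$ and $\si_N^2\log N\to\ka\in[0,\infty]$. For every limiting outcome $\z$ the limit $R_\ka(\z)=\lim_nR^n_\ka(\z)$ exists, and the following holds.

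(i) Every sequence of profiles realizing $\z$ satisfies $\liminf_N\ep_{av}\ge R_\ka(\z)$.

(ii) Some sequence of profiles realizing $\z$ satisfies $\ep_{max}\to R_\ka(\z)$.

In particular, $\z$ is a limit of approximate equilibria if and only if $R_\ka(\z)=0$. The function $\ka\mapsto R_\ka(\z)$ is nondecreasing, is continuous on $(0,\infty]$, and equals $\EC(\z)$ for $\ka\ge\ka_c$.
\end{theorem}

It follows that $R_\ka$ does not depend on the choice of the sets $U_n$. For $\ka=0$ the condition $R_\ka=0$ says that the expected remaining cost never exceeds the cost under punishment, and Theorem \ref{th1} is a folk theorem. As $\ka$ grows, the set of limits shrinks, and at $\ka_c$ it becomes the set of MFG equilibria.

Above the threshold we need no assumption on the form of the limit. Let $\ZC$ be the set of Lipschitz paths $z$ with $|z_0|\le\sup|x|$ and $\dot z\in U$ almost everywhere. It is compact in the uniform norm. Let $\La$ be a random probability measure on $\ZC$ with time marginals $m_t$. Write $\La^t$ for its image under stopping the paths at time $t$, and put
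\[
\Ga(z)=\int_0^T\big(\ell(\dot z_t)+f(z_t,m_t,W_t)\big)\,dt+g(z_T,m_T,W_T).
\]
In the spirit of \cite{CDL}, we call $(W,\La)$ a \emph{weak MFG equilibrium} if $m_0=\mu_0$, $W$ is a Brownian motion for the filtration generated by $(W_t,\La^t)$, and
\begin{equation}
\label{eqweak}
\E\int\Ga(z)\,\La(dz)\le\E\int\Ga\Big(y+\int_0^{\cdot}v_s(y)\,ds\Big)\,m_0(dy)
\end{equation}
for every measurable family $v(y)$ of $U$-valued controls that are progressive for this filtration.

\begin{theorem}
\label{th2}
Let $\si_N\to0$ and $\liminf_N\si_N^2\log N\ge\ka_c$. For any profiles with $\ep_{av}\to0$, the plays satisfy $\EC(\z^N)\to0$. The laws of $(W,N^{-1}\sum_i\de_{Y^i})$ are tight, and each of their limit points is the law of a weak MFG equilibrium.
\end{theorem}

This covers exact equilibria, including the Markov equilibria given by the Nash system. Together with Theorem \ref{th2}, the next result answers Q1 and Q3.

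\begin{theorem}
\label{th3}
Let $U,T,\si_{com}$ and the initial data be arbitrary. Let $\si_N\to0$ and $\si_N^2\log N\to\ka<\ka_c$. Then there are $\bar u\in U$ and a unit vector $e$ such that the game with
\[
\ell(u)=\tfrac12|u-\bar u|^2,\qquad F=0,\qquad G(x,\mu)=\int e\cdot y\,\mu(dy)
\]
has the following properties. Its only MFG equilibrium is the constant control $\bar u$. Nevertheless, it has approximate equilibria realizing a different outcome, in which every agent has a strictly smaller cost.
\end{theorem}

This game is monotone both in the Lasry--Lions and in the displacement sense, and its master equation has the affine solution $\int e\cdot y\,\mu(dy)+(T-t)\,e\cdot\bar u$. So neither structure, nor any amount of additive common noise, lowers the threshold. For a small individual noise $\si$, the mean field description of all approximate equilibria is guaranteed from about $N=\exp\{TD^2/(2\si^2)\}$ agents on, and in general not before.

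\begin{remark}
The equilibria that we construct are approximate and depend on the history. We do not claim that exact equilibria fail to converge below $\ka_c$. Theorem \ref{th1} classifies the limits that are functions of the types and of $W$. For sequences with other limits, the necessary condition of Theorem \ref{thlower} below still applies.
\end{remark}

The proofs have three ingredients. First, a deviation within the budget is on average invisible to the population, whatever the strategies are (Theorem \ref{thhide}). Second, a deviating agent can run a private copy of the game \eqref{eqV} and keep his position, cost and spent budget close to those of the copy, however irregular his prescribed strategy is. This gives the lower bound (Theorem \ref{thlower}). Third, the population can run a public copy of the same game for each agent who leaves his path, and a chi-square estimate excludes false alarms. This gives the upper bound (Theorem \ref{thupper}).

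\section{On the auxiliary games}
\label{secaux}

Below, $C$ denotes constants depending only on $U,T,\ell,F,G,\si_{com}$ and $\sup|x|$. The symbol $o(1)$ denotes a quantity that tends to zero as $N\to\infty$ with $n$ fixed, uniformly in the agents and in their deviations. Let $K$ be the closed ball of radius $\sup|x|+T\max_U|u|$ centred at the origin. It contains the paths of all outcomes. For a given initial budget, only finitely many values of $r$ occur in \eqref{eqV}, and we consider only these. We take all conditional expectations in \eqref{eqV} with respect to one regular conditional probability for each $k$.

\begin{lemma}
\label{lemV}
(i) The functions $\Pi_k$ are Lipschitz in $(z,m,w)$, and $V_k,\Xi_k$ are Lipschitz in $z$, with a constant $C$. They are bounded by $C$ for $z\in K$ and $m$ supported in $K$.

(ii) If $V$ and $\tilde V$ correspond to the flows $m$ and $\tilde m$ on the same filtered space, then
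$\E\sup_{z,r}|V_k-\tilde V_k|\le C\sum_l\E\,\dist(m_l,\tilde m_l)$.

(iii) $V_k(z,r)$ is nonincreasing in $r$, and is constant for $r\ge(T-t_k)D^2/2$.
\end{lemma}

\begin{proof}
Given $m'\in\RC(m)$ and a measure $\tilde m$, glue the pair $(\zeta,\beta)$ to an optimal coupling of $m$ and $\tilde m$. This gives $\tilde m'\in\RC(\tilde m)$ with $\dist(m',\tilde m')\le\dist(m,\tilde m)$. Hence the Lipschitz constant grows by at most $C\de$ at each step of \eqref{eqPi}. The rest of (i), and (ii), follow by backward induction, since maxima, minima and conditional expectations do not increase uniform distances.

By the convexity of $U$,
\begin{equation}
\label{eqreach}
m_{k+1}\in\RC(m_k)
\end{equation}
for every outcome. As $W_{k+1}-W_k$ is independent of $\FC_k$, backward induction gives $V_k(z,r)\le\Pi_k(z,m_k,W_k)$. A second induction then gives monotonicity in $r$. The last claim holds because one step uses at most $\de D^2/2$ of the budget.
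\end{proof}

We shall use three elementary estimates.

First, there are numbers $s_N\to0$ such that any independent $K$-valued random variables $\xi^1,\dots,\xi^N$ satisfy
\begin{equation}
\label{eqsample}
\E\,\dist\Big([\xi],\frac1N\sum_j\mathrm{Law}(\xi^j)\Big)\le s_N .
\end{equation}
To see this, divide $K$ into finitely many small cells. The empirical mass of each cell has variance at most $1/N$.

Second, let $a,v:[0,T]\to U$ be measurable, and let $a^M$ be obtained by averaging $a$ over each of $M$ equal subintervals. Jensen's inequality gives $\int\ell(v)\ge\int\ell(v^M)$. Since $\ell$ is Lipschitz,
\begin{equation}
\label{eqlsc}
\int_0^T\big(\ell(v_t)-\ell(a_t)\big)\,dt\ge-C\int_0^T|a_t-a^M_t|\,dt-CM\sup_{t\le T}\Big|\int_0^t(v_s-a_s)\,ds\Big| .
\end{equation}

Third, let agent $i$ deviate from a profile $u$ to a strategy $v$, and put $z^v_t=x(\theta^i)+\int_0^tv_s\,ds$. We continue to denote by $Z^j$ and $m^N$ the functions of the history that are defined by $u$. Under the new law $\Q$ we have $Y^i=z^v+\si_NB^i$, and $Y^j=Z^j+\si_NB^j$ for $j\ne i$. Therefore
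\begin{equation}
\label{eqnominal}
J^i(v,u^{-i})=\E^{\Q}\left[\int_0^T\big(\ell(v_t)+f(z^v_t,m^N_t,W_t)\big)\,dt+g(z^v_T,m^N_T,W_T)\right]+O(\si_N+N^{-1}).
\end{equation}

For discrete sequences $\hat z_l,\hat v_l,\hat m_l$, $l\ge k$, we write
\begin{equation}
\label{eqdisc}
\hat\Ga_k=\sum_{l=k}^{n-1}\de\big(\ell(\hat v_l)+f(\hat z_l,\hat m_l,W_l)\big)+g(\hat z_n,\hat m_n,W_n).
\end{equation}
When this is compared with a cost in continuous time, freezing $W$ on the intervals $[t_l,t_{l+1}]$ produces an error of at most $C\sqrt\de$ in expectation.

\begin{lemma}
\label{lemE}
For every outcome, $|R^n_{\ka_c}(\z)-\EC(\z)|\le C\sqrt\de$.
\end{lemma}

\begin{proof}
For the budget $\ka_c$ the prescription $u$ plays no role in \eqref{eqV}. So $V_k(z,\ka_c)$ is the least conditional expectation of $\hat\Ga_k$, where $\hat m_l=m_l$, $\hat z_k=z$, $\hat z_{l+1}=\hat z_l+\de\hat v_l$, and $\hat v_l\in U_n$ is $\FC_{l+1}$-measurable.

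Given a progressive control $v$, let $\hat v_l$ be a point of $U_n$ nearest to the average of $v$ over $[t_l,t_{l+1}]$. By Jensen's inequality $\E\,\hat\Ga_0\le\E\,\Ga^v+C\sqrt\de$. Taking $\tau=0$ in \eqref{eqR} gives $R^n_{\ka_c}\ge\EC-C\sqrt\de$.

Conversely, given $\tau$, use $a(\iota)$ up to time $t_\tau$ and any fixed control for one step. After that, use the optimal $\hat v_l$ with a delay of one step. This control is progressive, and its expected cost from $t_\tau$ on is at most $\E\,V_\tau(z_{t_\tau}(\iota),\ka_c)+C\sqrt\de$. Hence $R^n_{\ka_c}\le\EC+C\sqrt\de$.
\end{proof}

\section{On hiding one deviation among $N$ agents}
\label{sechide}

\begin{theorem}
\label{thhide}
Let $B^1,\dots,B^N$ be independent Brownian motions on a filtered probability space, and let $0<\gamma<1$. Let $h^i$ be progressive processes with $\frac12\int_0^T|h^i_t|^2dt\le\gamma\log N$, and put
\[
L^i_t=\exp\Big\{\int_0^th^i_s\cdot dB^i_s-\frac12\int_0^t|h^i_s|^2ds\Big\}.
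\]
Then, for $s\le t\le T$ and any events $E^i\in\FC_s$,
\[
\E\Big|\frac1N\sum_i\1_{E^i}(L^i_t-L^i_s)\Big|\le5N^{-(1-\gamma)^2/16}.
\]
\end{theorem}

\begin{proof}
Let $S^i$ be the first time at which $L^i$ reaches $N^{(1+\gamma)/2}$. The stopped martingales $L^i_{\cdot\wedge S^i}$ are driven by independent Brownian motions, so they are orthogonal. Each has mean $1$ and is bounded by $N^{(1+\gamma)/2}$, so its second moment is at most $N^{(1+\gamma)/2}$. Hence
\[
\E\Big|\frac1N\sum_i\1_{E^i}(L^i_{t\wedge S^i}-L^i_{s\wedge S^i})\Big|\le N^{-(1-\gamma)/4}.
\]
Let $\Q^i$ be the measure with density $L^i_T$. Then
\[
\E|L^i_t-L^i_{t\wedge S^i}|\le\E\big[(L^i_t+L^i_{S^i})\1_{S^i\le t}\big]\le2\,\Q^i(S^i\le T),
\]
and the same bound holds at time $s$. Under $\Q^i$ we have $\log L^i=M+\frac12\langle M\rangle$, where $M$ is a continuous martingale with $\langle M\rangle_T\le2\gamma\log N$. The exponential martingale inequality gives
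\[
\Q^i(S^i\le T)\le\Q^i\Big(\sup_tM_t\ge\frac{1-\gamma}2\log N\Big)\le N^{-(1-\gamma)^2/16}.
\]
Adding these bounds proves the claim.
\end{proof}

\section{A lower bound for the regret}
\label{seclower}

\begin{theorem}
\label{thlower}
Let $\si_N\to0$ and $\si_N^2\log N\to\ka\in[0,\infty]$. For any sequence of profiles, with plays $\z^N$, and for every $n$,
\[
\limsup_N\big(R^n_0(\z^N)-\ep_{av}\big)\le C\sqrt\de .
\]
If $\ka>0$, then for every $r\in(0,\infty)$,
\[
\limsup_N\big(R^n_r(\z^N)-\ep_{av}\big)\le C(1+r^{-1})\sqrt\de+C\big(1-\sqrt{\ka/r}\,\big)^+ .
\]
\end{theorem}

\begin{proof}
Fix the profile $u$, with law $\P$, and the budget $r\ge0$. Let $V$ and $\Xi$ be the fields \eqref{eqV}, \eqref{eqXi} of its play, computed under $\P$. They are functions of the history, so an agent can use them in a deviation.

\emph{Step 1: the deviation.} Fix $i$, and let $\tau=\tau^i$ be optimal for the label $i$ in \eqref{eqR}. We mostly omit the index $i$. Put
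\[
\phi(v,u)=\big(v,\ \ell(v),\ \tfrac12|v-u|^2\big)\in\R^{d+2},
\]
and let $\la\in(0,1]$ be a number to be chosen in Step 2. The agent follows $u^i$ until $t_\tau$. At that time he starts a model with
\[
\hat z_\tau=Z^i_\tau,\qquad r_\tau=r,\qquad q_\tau=0\in\R^{d+2}.
\]
At each step $k\ge\tau$ he does the following, breaking ties by a fixed ordering of $U_n$.

1) At time $t_k$ he chooses $\hat u_k\in U_n$ that maximizes $\min_{v\in U_n}q_k\cdot\phi(v,\hat u_k)$.

2) For $t\in[t_k,t_{k+1})$ he chooses $b_t\in U_n$ that minimizes $q_k\cdot\phi(b_t,u^i_t)$, and he plays
\[
v_t=u^i_t+\la(b_t-u^i_t)\in U .
\]
Here $u^i_t$ is his prescribed strategy evaluated at the actual history.

3) At time $t_{k+1}$ he chooses $\hat v_k$ that attains the minimum in $\Xi_k(\hat z_k,r_k,\hat u_k)$, and he sets
\[
\hat z_{k+1}=\hat z_k+\de\hat v_k,\qquad r_{k+1}=r_k-\tfrac\de2|\hat v_k-\hat u_k|^2,
\]
\[
q_{k+1}=q_k+\int_{t_k}^{t_{k+1}}\phi(b_t,u^i_t)\,dt-\de\,\phi(\hat v_k,\hat u_k).
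\]
The control $v$ is a closed-loop strategy, because $\hat v_k$ is not used before $t_{k+1}$. Let $\Q^i$ be the law of $(v,u^{-i})$. It coincides with $\P$ on $\FC_\tau$.

\emph{Step 2: the agent tracks the model.} The point $u^i_t$ is within $\de$ of $U_n$, and $|q_k|\le C$. By the choices 1) and 2),
\[
q_k\cdot\phi(b_t,u^i_t)\le\max_{u\in U_n}\min_{v\in U_n}q_k\cdot\phi(v,u)+C\de\le q_k\cdot\phi(\hat v_k,\hat u_k)+C\de .
\]
Thus $|q_{k+1}|^2\le|q_k|^2+C\de^2$, and for every history
\begin{equation}
\label{eqtrack}
|q_k|\le C\sqrt\de .
\end{equation}
We also have $|v_t-b_t|\le(1-\la)D$. So the first $d+1$ coordinates in \eqref{eqtrack} show that the position and the accumulated cost $\int\ell(v)$ stay within $C(\sqrt\de+1-\la)$ of those of the model. Let $\hat\Ga_\tau$ be the cost \eqref{eqdisc} of the model with $\hat m_k=m^N_k$. By \eqref{eqnominal},
\begin{equation}
\label{eqdevcost}
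J^i(v,u^{-i})\le\E^{\P}\big[\Ga_0(i)-\Ga_{t_\tau}(i)\big]+\E^{\Q^i}\hat\Ga_\tau+C(\sqrt\de+1-\la)+o(1).
\end{equation}

Let $\rho$ be the first $k\ge\tau$ with $r_k\le0$, or $\rho=n$ if there is none. By that step the model has spent at most $r+\de D^2/2$. The last coordinate in \eqref{eqtrack} gives
\[
\frac12\int_{t_\tau}^{t_\rho}|v_t-u^i_t|^2dt\le\la^2(r+C_1\sqrt\de),
\]
where $C_1$ depends only on the data. If $r=0$, then $\rho=\tau$ and we take $\la=1$. If $r>0$, we fix a finite $\ka'\in(0,\ka)$ and take
\[
\la=\min\Big\{1,\sqrt{\ka'/(r+C_1\sqrt\de)}\Big\},\qquad\text{so that}\qquad1-\la\le\big(1-\sqrt{\ka'/r}\,\big)^++C\sqrt\de/r .
\]
In both cases the processes
\[
h^i_t=\si_N^{-1}(v_t-u^i_t)\1_{[t_\tau,t_\rho)}(t)
\]
satisfy the hypothesis of Theorem \ref{thhide} for large $N$, with some fixed $\gamma<1$. The corresponding $L^i$ is the density process of $\Q^i$ with respect to $\P$ up to time $t_\rho$.

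\emph{Step 3: the cost of the model.} Put $H_k=V_k(\hat z_k,r_k)$. By the choice 3), $\de\ell(\hat v_k)+H_{k+1}=\Xi_k(\hat z_k,r_k,\hat u_k)$. Hence
\[
\hat\Ga_\tau-H_\tau=\sum_{k=\tau}^{n-1}A_k,\qquad A_k=\de f(\hat z_k,m^N_k,W_k)+\Xi_k(\hat z_k,r_k,\hat u_k)-H_k .
\]

Suppose first that $\tau\le k$ and $r_k\le0$. By \eqref{eqreach}, $\Xi_k$ is then bounded by the supremum in \eqref{eqPi}, with $m=m^N_k$ and with $W_{k+1}$ in place of $w+W_\de$. Since $W$ is a Brownian motion under $\Q^i$, we get $\E^{\Q^i}[A_k|\FC_k]\le0$ on this event.

On the event $E^i=\{\tau\le k,\ r_k>0\}$, definition \eqref{eqV} gives $A_k\le\Delta_k(\xi^i)$, where
\[
\xi^i=(\hat z_k,r_k,\hat u_k),\qquad\Delta_k(\xi)=\Xi_k(\xi)-\E^{\P}[\Xi_k(\xi)|\FC_k].
\]
The field $\Delta_k$ is the same for all agents. It is bounded, and Lipschitz in $z$. Fix $\eta>0$ and round $\hat z_k$ to a finite $\eta$-net of $K$, which changes $\Delta_k(\xi^i)$ by at most $C\eta$. The rounded triple takes values in a finite set that does not depend on $N$ or $i$. Let $E^i_\xi\in\FC_k$ be the part of $E^i$ on which it equals $\xi$. On this event $\rho\ge k+1$, and $\E^{\P}[\Delta_k(\xi)|\FC_k]=0$. Therefore
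\[
\frac1N\sum_i\E^{\Q^i}\big[\1_{E^i_\xi}\Delta_k(\xi)\big]=\E^{\P}\Big[\Delta_k(\xi)\,\frac1N\sum_i\1_{E^i_\xi}\big(L^i_{t_{k+1}}-L^i_{t_k}\big)\Big].
\]
By Theorem \ref{thhide} this tends to zero. We sum over $\xi$ and $k$, let $N\to\infty$ and then $\eta\to0$, and obtain
\[
\frac1N\sum_i\E^{\Q^i}\hat\Ga_{\tau^i}\le\frac1N\sum_i\E^{\P}\,V_{\tau^i}(Z^i_{\tau^i},r)+o(1).
\]

Now insert this in the average of \eqref{eqdevcost} over $i$. Since $J^i(u)=\E^{\P}\Ga_0(i)+o(1)$ and each $\tau^i$ is optimal,
\[
\ep_{av}\ge R^n_r(\z^N)-C(\sqrt\de+1-\la)-o(1).
\]
For $r>0$ it remains to let $\ka'\uparrow\ka$.
\end{proof}

\section{An upper bound for the regret}
\label{secupper}

\begin{theorem}
\label{thupper}
Let $\si_N\to0$ and $\si_N^2\log N\to\ka\in[0,\infty]$. Let $\z$ be a limiting outcome, and let $r$ be a finite number such that
\[
r>\ka,\qquad\text{or}\qquad r=\ka=0,\qquad\text{or}\qquad r\ge\ka_c .
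\]
Then there are numbers $\omega_n\to0$ such that, for every large $n$, some sequence of profiles realizes $\z$ and satisfies
\[
\limsup_N\ep_{max}\le R^n_r(\z)+\omega_n .
\]
\end{theorem}

\begin{proof}
In this proof $m$, $V$ and $\Xi$ belong to $\z$, so they are functions of $W$. Under any profile, $W$ is a Brownian motion for the filtration of the game. Conditional expectations of functions of $W$ are therefore the same in this filtration as in the filtration of $W$.

\emph{Step 1: the profile.} There are three regimes. All quantities below are functions of the public history.

\emph{Obedience.} Agent $j$ is prescribed $a_t(\theta^j,W)$ up to the step
\[
\tau^j=n\wedge\min\{k:|Y^j_k-z_k(\theta^j)|>\de\}.
\]

\emph{Probation.} At step $\tau^j$ a model of agent $j$ is started at $\hat z^j=z_{\tau^j}(\theta^j)$ with the budget $r^j=r$. On $[t_k,t_{k+1})$ the agent is prescribed a constant $\hat u^j_k$ that attains the maximum in \eqref{eqV} at $(\hat z^j_k,r^j_k)$. At time $t_{k+1}$ his observed velocity $(Y^j_{k+1}-Y^j_k)/\de$ is projected onto $U$ and rounded to a nearest point $\hat v^j_k\in U_n$. Then
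\[
\hat z^j_{k+1}=\hat z^j_k+\de\hat v^j_k,\qquad r^j_{k+1}=r^j_k-\tfrac\de2|\hat v^j_k-\hat u^j_k|^2 .
\]
If $\bar v^j_k$ is the average of the control that he actually used on this interval, then
\begin{equation}
\label{eqround}
|\hat v^j_k-\bar v^j_k|\le\de+\si_N|B^j_{k+1}-B^j_k|/\de .
\end{equation}

\emph{Punishment.} An \emph{alarm} occurs at the first step $\rho<n$ at which $r^j_\rho\le0$ for some $j$. We put $\rho=n$ if there is no alarm. Let $j_*$ be the least such $j$. From then on the first two regimes are abandoned, except that $\hat z=\hat z^{j_*}$ is still updated as above. Put $p_\rho=(Z^1_\rho,\dots,Z^N_\rho)$. At time $t_{k+1}$, $k\ge\rho$, choose in a Borel way a vector $b_k\in U^N$ that maximizes the continuous function
\[
b\mapsto\min_{v\in U_n}\big\{\de\ell(v)+\Pi_{k+1}(\hat z_k+\de v,[p_k+\de b],W_{k+1})\big\},
\]
and set $p_{k+1}=p_k+\de b_k$. Agent $j$ is prescribed a fixed point of $U$ on $[t_\rho,t_{\rho+1})$, and then $b^j_k$ on $[t_{k+1},t_{k+2})$. Consequently
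\begin{equation}
\label{eqlag}
\dist(m^N_t,[p_k])\le C\de\qquad\text{for }t\in[t_k,t_{k+1}],\ k\ge\rho .
\end{equation}
Every $m'\in\RC([p_k])$ is within $s_N$ of some $[p_k+\de b]$. Indeed, draw the $b^j$ independently from the conditional laws of $\beta$ given $\zeta=p^j_k$, and use \eqref{eqsample}. So the maximum above is at least the supremum in \eqref{eqPi} minus $Cs_N$.

\emph{Step 2: false alarms are rare.} We claim that the probability that an agent who follows his prescription causes the alarm is $o(1/N)$, whatever the others do.

If $r\ge\ka_c$, there are no alarms. If $r=\ka=0$, an alarm caused by $j$ requires $\si_N\sup_t|B^j_t|>\de$. This has probability at most $2d\exp\{-c/\si_N^2\}$, with $c>0$ depending on $\de$, which is $o(1/N)$ because $\si_N^2\log N\to0$.

Let $r>\ka$. An obedient agent on probation has $\bar v^j_k=\hat u^j_k$. By \eqref{eqround}, exhausting the budget requires
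\[
\sqrt{2r}\le\de\sqrt T+\si_N\chi,\qquad\chi^2=\sum_{k<n}|B^j_{k+1}-B^j_k|^2/\de .
\]
The variable $\chi^2$ has the chi-square law with $nd$ degrees of freedom. Take $n$ so large that $\sqrt{2r}-\de\sqrt T>\sqrt{2\ka}$. Then the probability is $O(\exp\{-r'/\si_N^2\})$ for some $r'>\ka$, and this is again $o(1/N)$.

Next, before the alarm an obedient agent $j$ has $Z^j=z(\theta^j)$ unless $\si_N\sup_t|B^j_t|>\de$, an event of probability $o(1)$. Given $W$, the points $z_t(\theta^j)$ are independent with law $m_t$. By \eqref{eqsample}, if at most one agent deviates, then
\begin{equation}
\label{eqLLN}
\E\sum_{k\le\rho}\dist(m^N_k,m_k)=o(1).
\end{equation}
If nobody deviates, there is no alarm with probability $1-o(1)$. So the profiles realize $\z$, and
\begin{equation}
\label{eqonpath}
J^i(u)=\E\,\Ga_0(\theta^i)+o(1).
\end{equation}

\emph{Step 3: the cost of a deviation.} Let agent $i$ use an arbitrary strategy $v$. Modify the profile by ignoring the alarms of all the other agents. The original and the modified laws agree until such an alarm occurs, which has probability $o(1)$ by Step 2. The costs have uniformly bounded second moments, so the modification changes $J^i(v,u^{-i})$ by $o(1)$. We work with the modified profile, for which \eqref{eqLLN} still holds, and we omit the index $i$. Now $\tau\le\rho$.

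For $t\le t_\tau$ we have $|z^v_t-z_t(\theta)|\le C\de+\si_N\sup_s|B_s|$. Apply \eqref{eqlsc}, with $M=\lfloor\sqrt n\rfloor$, to the control that equals $v$ before $t_\tau$ and $a$ afterwards. Together with \eqref{eqLLN}, this shows that the part of the expectation \eqref{eqnominal} accumulated before $t_\tau$ is at least
\[
\E\big[\Ga_0(\theta)-\Ga_{t_\tau}(\theta)\big]-C\,\E\int_0^T|a_t-a^M_t|\,dt-C\sqrt\de-o(1).
\]

For $k\ge\tau$ define
\[
\begin{aligned}
&\hat m_k=m_k,&&H_k=V_k(\hat z_k,r_k)&&\text{if }k<\rho,\\
&\hat m_k=[p_k],&&H_k=\Pi_k(\hat z_k,[p_k],W_k)&&\text{if }k\ge\rho,
\end{aligned}
\]
where $p_n=Z_n$ if $\rho=n$. By \eqref{eqround}, $|z^v_t-\hat z_k|$ is at most $C\de$ on $[t_k,t_{k+1}]$, up to a term of expectation $o(1)$. By Jensen's inequality, $\int_{t_k}^{t_{k+1}}\ell(v_t)\,dt\ge\de\ell(\bar v_k)$. Using also \eqref{eqround}, \eqref{eqlag} and \eqref{eqLLN}, we find that the rest of \eqref{eqnominal} is at least $\E\,\hat\Ga_\tau-C\sqrt\de-o(1)$.

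It remains to bound $\E\,\hat\Ga_\tau$. By \eqref{eqLLN}, $\E|H_\rho-V_\rho(\hat z_\rho,r_\rho)|=o(1)$. For $\tau\le k<\rho$ we have
\[
\de\ell(\hat v_k)+V_{k+1}(\hat z_{k+1},r_{k+1})\ge\Xi_k(\hat z_k,r_k,\hat u_k),
\]
and by the choice of $\hat u_k$ the conditional expectation of the right-hand side is $H_k-\de f(\hat z_k,\hat m_k,W_k)$. For $k\ge\rho$ the choice of $b_k$ gives
\[
\E\big[\de\ell(\hat v_k)+H_{k+1}\,|\,\FC_k\big]\ge H_k-\de f(\hat z_k,\hat m_k,W_k)-Cs_N .
\]
Summing over $k$ yields $\E\,\hat\Ga_\tau\ge\E\,V_\tau(z_\tau(\theta),r)-o(1)$.

Put $\omega_n=C\,\E\int_0^T|a_t-a^M_t|\,dt+C\sqrt\de$. This tends to zero by dominated convergence. Combining the bounds above with \eqref{eqonpath}, we get
\[
J^i(u)-J^i(v,u^{-i})\le\E\big[\Ga_{t_\tau}(\theta)-V_\tau(z_\tau(\theta),r)\big]+\omega_n+o(1).
\]
Here $\tau$ is a stopping time of the filtration of the game. The Snell envelope of the problem \eqref{eqR} is a function of $\theta$ and $W$, so it remains a supermartingale in this filtration. Hence the expectation on the right is at most $R^n_r(\z)$.
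\end{proof}

\section{Proof of Theorem \ref{th2}}

Passing to subsequences, we may assume that the limit \eqref{eqkappa} exists, with $\ka\ge\ka_c$. Theorem \ref{thlower} with $r=\ka_c$ and Lemma \ref{lemE} give $\limsup_N\EC(\z^N)\le C\sqrt\de$ for every $n$. So $\EC(\z^N)\to0$.

Since $Y^i-Z^i=\si_NB^i$, it suffices to study the measures $\La_N=N^{-1}\sum_i\de_{Z^i}$. They live on the compact set $\ZC$, so their laws are tight. Let $(W,\La)$ be a limit in law along a subsequence. The law of large numbers gives $m_0=\mu_0$. The increments of $W$ after time $t$ are independent of $(W_{\cdot\wedge t},\La^t_N)$, and this independence passes to the limit.

It is enough to check \eqref{eqweak} for controls that, on the intervals $[t_k,t_{k+1})$ of some grid, are continuous $U$-valued functions of $(y,W_{\cdot\wedge t_k},\La^{t_k})$. Indeed, such controls are dense in $L^1$: replace a control by its average over the preceding interval, approximate this average by a continuous function, and project onto $U$.

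Evaluate such a control at $(Z^i_0,W,\La_N)$. The result is a progressive control for the label $i$ of the play. So $(W,\La_N)$ satisfies \eqref{eqweak} with the additional term $\EC(\z^N)$ on the right. The quantity under the expectation on the right is a bounded continuous function of $(W,\La)$. The one on the left is bounded and lower semicontinuous, because $z\mapsto\int\ell(\dot z)$ is lower semicontinuous on $\ZC$ by \eqref{eqlsc}. Letting $N\to\infty$ proves \eqref{eqweak}. \qed

\section{Proof of Theorem \ref{th3}}

Take $u_0,u_1\in U$ with $|u_1-u_0|=D$, and put $e=(u_1-u_0)/D$. Choose $r\in(\ka,\ka_c)$. Then choose $\alpha\in(0,D)$ and rational multiples $0<T_1<T_2<T$ of $T$ such that
\[
c_1:=(D-\alpha)\sqrt{(T_2-T_1)/2}-\sqrt r>0 .
\]
Put $\bar u=u_1-\alpha e$. In the MFG an agent influences only the term $\int\ell$ of his cost, so $\bar u$ is the only equilibrium.

Let $\z$ be the outcome in which everybody plays $\bar u-\eta e$ on $[0,T_1)$ and $\bar u$ afterwards, where
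\[
0<\eta<\min\{1,D-\alpha\},\qquad\eta^2T_1/2\le\min\{c_1^2,\ \alpha(T-T_2)\}.
\]
Compared with the MFG equilibrium, each cost changes by $T_1(\eta^2/2-\eta)<0$. We shall show that $R^n_r(\z)=0$ whenever $T_1,T_2$ are grid points and $u_0\in U_n$. Theorem \ref{thupper} and a diagonal choice of $n=n(N)$ then complete the proof.

In this game $f=0$ and $g(z,m,w)=\int e\cdot y\,m(dy)$, so all the values are deterministic. With $g_*=\int e\cdot y\,m_T(dy)$ we have
\[
\Ga_t=g_*+\eta^2(T_1-t)^+/2 .
\]
A punishing population can move with the velocity $u_1$, whereas the velocity of $\z$ in the direction $e$ never exceeds $e\cdot u_1-\alpha$. Hence
\[
\Pi_k(z,m_k,w)\ge g_*+\alpha(T-t_k).
\]
Choosing $u=u_0$ at every step of \eqref{eqV}, we obtain
\[
V_k(z,r)\ge g_*+\min_{(v_l)}\Big\{\sum_{l=k}^{\rho-1}\frac\de2|v_l-\bar u|^2+\alpha(T-t_\rho)\Big\}.
\]
Here $\rho$ is the first index with $\sum_{l=k}^{\rho-1}\frac\de2|v_l-u_0|^2\ge r$, or $\rho=n$ if there is none.

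The minimum is nonnegative, so $V_k\ge\Ga_{t_k}$ for $t_k\ge T_1$. Let $t_k<T_1$. If $t_\rho\le T_2$, the expression in braces is at least $\alpha(T-T_2)$. Otherwise the sum of $\frac\de2|v_l-u_0|^2$ over $t_k\le t_l<T_2$ is less than $r$. Since $|\bar u-u_0|=D-\alpha$, the triangle inequality in $\ell^2$ shows that the sum of $\frac\de2|v_l-\bar u|^2$ over the same indices is at least $c_1^2$. In both cases $V_k\ge\Ga_{t_k}$ by the choice of $\eta$. Thus $R^n_r(\z)=0$. \qed

\section{Proof of Theorem \ref{th1}}

We first show that, if a sequence of profiles with plays $\z^N$ realizes $\z$, then for all $n$ and $r$
\begin{equation}
\label{eqstab}
R^n_r(\z)\le\liminf_NR^n_r(\z^N).
\end{equation}
By \eqref{eqsample}, $\E\,\dist(m^N_t,m_t)\to0$. By Lemma \ref{lemV}(ii), the values $V^N$ of the plays converge to the values $V$ of $\z$ in $L^1$, uniformly in $z$. Let $\tau(\theta,W)$ be the first optimal stopping time for $\z$ in \eqref{eqR}, and use $\tau^i=\tau(\theta^i,W)$ for the label $i$ of the play. On average over $i$, the terms containing $V^N$, $f$ and $g$ converge to those of $\z$. For the term containing $\ell$, apply \eqref{eqlsc} to the control that equals $a(\theta^i)$ before $t_{\tau^i}$ and $u^i$ afterwards. Letting $N\to\infty$ and then $M\to\infty$ gives \eqref{eqstab}.

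Fix $\z$, and write $\underline R_r$ and $\overline R_r$ for the lower and upper limits of $R^n_r(\z)$ as $n\to\infty$. Consider a sequence $\si_N\to0$ with the parameter $\ka$. Let $\underline E$ be the infimum of $\liminf_N\ep_{av}$, and $\overline E$ the infimum of $\limsup_N\ep_{max}$, over all sequences of profiles realizing $\z$. Clearly $\underline E\le\overline E$. Theorem \ref{thlower} and \eqref{eqstab} give
\begin{equation}
\label{eqchain1}
\overline R_0\le\underline E,\qquad\overline R_r\le\underline E+C\big(1-\sqrt{\ka/r}\,\big)^+\quad\text{if }\ka>0,\ 0<r<\infty .
\end{equation}
Theorem \ref{thupper} gives
\begin{equation}
\label{eqchain2}
\overline E\le\underline R_r\qquad\text{if }r>\ka,\text{ or }r=\ka=0,\text{ or }r\ge\ka_c .
\end{equation}
In particular $\overline R_\ka\le\underline E$ for every $\ka$, where we take $r=\ka_c$ if $\ka\ge\ka_c$. For $\ka=0$ and for $\ka\ge\ka_c$ we also get $\overline E\le\underline R_\ka$ directly.

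Let $0<\ka<\infty$ and $0<\ka'<\ka<r<\infty$. Apply \eqref{eqchain1} and \eqref{eqchain2} to an auxiliary sequence of noises with the parameter $\ka'$, using the budgets $r$ and $\ka$ respectively. This gives $\overline R_r\le\underline R_\ka+C(1-\sqrt{\ka'/r}\,)$. Letting $\ka'\uparrow\ka$, we obtain
\begin{equation}
\label{eqcont}
\overline R_r\le\underline R_\ka+C\big(1-\sqrt{\ka/r}\,\big).
\end{equation}
For the original sequence, \eqref{eqchain2} and \eqref{eqcont} with $r\downarrow\ka$ now yield $\overline E\le\underline R_\ka$.

Thus for every $\ka\in[0,\infty]$,
\[
\overline E\le\underline R_\ka\le\overline R_\ka\le\underline E\le\overline E .
\]
This proves the existence of $R_\ka(\z)$ and statement (i). A diagonal choice of profiles attains the infimum $\overline E$, which proves (ii). Monotonicity in $\ka$ follows from Lemma \ref{lemV}(iii), continuity on $(0,\infty]$ from \eqref{eqcont}, and the equality $R_\ka=\EC$ for $\ka\ge\ka_c$ from Lemma \ref{lemE}. \qed

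\end{document}
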